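\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{asu}{Assumption}
\newcommand{\E}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title{Patterns and Critical Parameters of the Hourglass Model: Short Proofs.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cottrell and Turova described the exponentially many limiting patterns of a fully connected hourglass network. They also expanded the critical inhibition of a lattice network in the strength of excitation, uniformly in the size of the lattice. We give short proofs of both theorems. The first reduces to the sign of one fraction. In the second, conditioning on a single reset value replaces the cluster expansion. We also show that their further assertion, that a sharp ergodicity threshold exists at every strength of excitation, is false.
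\end{abstract}

\section{Introduction}

{\bf Definition of the model.}
Let $\Lambda$ be a finite set of neurons, some of them joined by inhibitory or excitatory connections. The {\it hourglass network} of Cottrell and Turova \cite{ct} is a Markov process $X(t)=(X_i(t),\,i\in\Lambda)$ in ${\bf R}_+^\Lambda$, taken here to be right-continuous. Between firings all coordinates fall at unit speed.

When $X_i$ reaches zero, neuron $i$ {\it fires spontaneously}: $X_i$ is reset to a copy of a variable $Y_i$, and a random impulse leaves along each connection of $i$. An inhibitory impulse to $j$ is added to $X_j$. An excitatory impulse is subtracted from $X_j$ if it is smaller than $X_j$. Otherwise it {\it induces} a firing of $j$: then $X_j$ is reset, and $j$ sends its inhibitory impulses only. (In the networks below, neurons that fire together never inhibit each other.)

All reset values and impulses are independent and positive, with densities and finite second moments. Coordinates that reach zero together are handled one at a time, in a fixed order.

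\medskip\noindent
{\bf Biological interpretation.}
Left alone, neuron $i$ would fire after time $X_i$. Strong inhibition can drive some coordinates to infinity and silence those neurons for ever. The silent set is regarded as a pattern stored by the network.

\medskip\noindent
{\bf Plan of the paper.}
Our Theorems 1--3 are numbered like their counterparts in \cite{ct}. Section 2 proves the uniform expansion of the critical function (Theorem \ref{T2}), with explicit constants. Section 3 proves the description of patterns announced in the abstract of \cite{ct} (Theorem \ref{T3}), for an arbitrary graph of strong connections. Only textbook results on Markov chains are quoted.

Theorem 1 of \cite{ct} cannot be proved as stated. We prove its transience half and a weaker ergodicity half, and give a counterexample to the full statement in Section 4. That section is not used elsewhere.

\section{Critical parameters.}
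\subsection{Results.}

Let $\Lambda=({\bf Z}/2N{\bf Z})^\nu$ with $N>1$, and let $\Lambda_0$ be the set of sites with even coordinate sum.

\begin{asu}\label{A1}
Neuron $i$ inhibits its $2\nu$ nearest neighbours, with impulses distributed as $w_I\eta_1$. It excites the sites of $i+D_E$, with impulses distributed as $w_E\eta_2$. Here $D_E=-D_E\subset\Lambda_0\setminus\{0\}$ has $K$ elements, $0<K<N$. All reset values are distributed as $Y$, and $\E Y=\E\eta_1=\E\eta_2=1$.
\end{asu}

\begin{asu}\label{A2}
The densities of $Y,\eta_1,\eta_2$ are positive and differentiable on $(0,\infty)$, and are bounded by $a_0e^{-\alpha u}$ for some $a_0,\alpha>0$.
\end{asu}

The sublattice $\Lambda_0$ on its own is a purely excitatory network. We shall see that its neurons fire with a common limiting frequency $\pi^+(w_E)$. The critical function of \cite{ct} is
\begin{equation}\label{cr}
w_I^{cr}(w_E)=\frac1{2\nu\,\pi^+(w_E)}.
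\end{equation}

\begin{theo}\label{T1}
Under Assumptions \ref{A1} and \ref{A2}, the network is transient if $w_I>w_I^{cr}(w_E)$, and ergodic if $2\nu w_I+Kw_E<1$.
\end{theo}

\begin{theo}\label{T2}
Under the same assumptions, put $m=\E(Y\wedge1)$ and
\[
\beta=\frac{2a_0K}{m}\,(K+\E\eta_2^2)\Bigl(1+\frac1\alpha\Bigr).
\]
Then for every $N$ and all $0\le w_E\le m/(2K)$,
\begin{equation}\label{exp}
0\le w_I^{cr}(w_E)-\frac{1-Kw_E}{2\nu}\le\frac{\beta}{2\nu}\,w_E^2 .
\end{equation}
\end{theo}

By Theorem \ref{T1}, any number that separates the ergodic values of $w_I$ from the transient ones also satisfies (\ref{exp}). Such a number need not exist (Section 4). We leave open whether it exists for all small $w_E$.

The case $w_E=0$ goes back to Cottrell \cite{c}. Inhibitory networks were studied further by Fricker, Robert, Saada and Tibi \cite{frst} and by Karpelevich, Malyshev and Rybko \cite{kmr}, and through fluid limits in \cite{ls,p}.

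The only earlier proof of Theorem \ref{T2} known to us is the one in \cite{ct}. It compares the joint densities of the excitatory network with those of independent renewal processes. For this it uses a Kolmogorov equation, an exponential renewal estimate, and a cluster expansion whose convergence proof is referred to another paper. We keep its starting point, the balance equation for one coordinate; such rate conservation identities are standard (see, e.g., \cite{bt}). We need no joint densities, because a fresh reset value is independent of the impulses that would arrive if its neuron stayed silent.

\subsection{Proofs of Theorem \ref{T1} and Theorem \ref{T2}.}
\subsubsection{Preliminary definitions and results.}

This subsection applies to every network in the paper. Write $|x|=\sum_ix_i$. The {\it restriction} $X^W$ is the network with the neurons outside $W$ deleted. Let $F_i(t)$ count the firings of $i$ in $[0,t]$, and $S_i(t)$ the spontaneous ones. The {\it frequencies} of $X^W$ are
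\[
\pi_i^W=\lim_{t\to\infty}F_i(t)/t,\qquad \pi_i^{W,0}=\lim_{t\to\infty}S_i(t)/t,
\]
provided these limits are almost surely constant and do not depend on the initial state.

The words ergodic and transient are not defined in \cite{ct}. By {\it ergodic} we mean positive recurrent: for some $T>0$, the mean return time of the chain $X(nT)$ to some compact set is locally bounded in the initial state. When the reset densities are positive and continuous, our proofs also give convergence to a unique stationary law. By {\it transient} we mean that $|X(t)|\to\infty$ almost surely from every state.

The next two notions come from \cite{kmr,ct}. Let $\bar\theta_{ij}$ be the mean size of an impulse from $i$ to $j$. The {\it second vector field} is
\[
v_j^W=-1+\sum_{i\in W\text{ inhibiting }j}\bar\theta_{ij}\,\pi_i^W-\sum_{i\in W\text{ exciting }j}\bar\theta_{ij}\,\pi_i^{W,0},\qquad j\notin W.
\]
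A non-empty set $A$ is a {\it trap} if $X^{\Lambda\setminus A}$ is ergodic and $v_j^{\Lambda\setminus A}>0$ for every $j\in A$.

\medskip\noindent
{\bf Theorem A} (Foster's criterion; \cite{mt}, Theorems 11.3.4, 13.0.1, 14.3.7, 17.0.1). {\it Suppose that $V\ge0$ is continuous, that $\kappa,T>0$, and that for all $x$
\begin{equation}\label{F}
\E_xV(X(T))\le V(x)-\kappa|x|+C .
\end{equation}
Then $X$ is ergodic. Suppose also that $X(nT)$ is irreducible and aperiodic, and that compact sets are small. Then this chain converges in total variation to a unique stationary law, under which $\E|X|\le C/\kappa$, and it obeys the strong law of large numbers from every initial state.}

\medskip
In the latter case the law is stationary in continuous time too, by uniqueness. The strong law, applied to successive path segments, shows that the frequencies exist and equal their stationary means. The following lemma supplies the additional hypotheses.

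\begin{lem}\label{small}
Let each $Y_i$ have a positive continuous density on $(0,\infty)$. There is $r>0$ with the following property. If $B\subset{\bf R}_+^W$ and $Q\subset(r,\infty)^W$ are compact and $t\ge r+\max_B|x|$, then the law of $X^W(t)$ dominates a positive multiple of Lebesgue measure on $Q$, uniformly over initial states in $B$.
\end{lem}

\pf Choose $r$ so that, with positive probability, the first impulses along all connections sum to at most $r$. Condition on these impulses, on that event. If no neuron is allowed to fire twice, then each fires once by time $t$, and $X_i(t)=Y_i-u_i$, where $u_i\in[-r,t+r]$ does not depend on the reset values. If all $Y_i-u_i>r$, this is the true evolution, since inhibition raises no coordinate by more than $r$. Finally, the joint density of the $Y_i$ is bounded below on the translates $Q+u$. \done

The next lemma is the transience criterion of \cite{kmr}.

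\begin{lem}\label{esc}
Let $\emptyset\ne U\subsetneq W$. If the frequencies of $X^U$ exist and $v_j^U>0$ for all $j\in W\setminus U$, then $X^W$ is not ergodic. Under the hypothesis of Lemma \ref{small} it is transient.
\end{lem}

\pf Run $X^U$ from any state. For $j\in W\setminus U$, let $J_j(t)$ be the inhibition addressed to $j$ by time $t$, minus the excitation, minus $t$. The strong law gives $J_j(t)/t\to v_j^U>0$, so $\inf_tJ_j(t)>-\infty$. Hence, given $M>0$, for all large initial values $x_j$ there is a positive probability that $x_j+J_j(t)>M$ for all $t$ and $j$. On this event no neuron of $W\setminus U$ fires in $X^W$. So $|X^W|$ stays above $M$ and tends to infinity, which excludes ergodicity.

With Lemma \ref{small}, it follows that $\PP_x\{|X^W(t)|\to\infty\}$ is bounded away from zero on compact sets. By L\'evy's zero-one law it equals one. \done

\subsubsection{Counting the firings.}

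We return to the lattice. Let $I_i(t)$ be the inhibition received by $i$ in $[0,t]$, and let $G_i(t)$ be $I_i(t)$ plus the sum of its reset values in $[0,t]$.

\begin{lem}\label{count}
The following hold in every restriction $X^W$.

{\rm(a)} If $\mu_h:=\E(Y\wedge h)-K\E(w_E\eta_2\wedge h)>0$, then $\E_xF_i(t)\le(t+h)/\mu_h$.

{\rm(b)} For every $w_E$, the second moments of $F_i(t)$ and $G_i(t)$ are bounded in $x$.

{\rm(c)} If $\sup_{x,i}\E_xI_i(T)<T$ for some $T$, then {\rm(\ref{F})} holds.
\end{lem}

\pf In (a) and (b), first stop the network at its $n$th spontaneous firing, so that all counts are bounded, and then let $n\to\infty$.

(a) A reset value of $i$ is at most the time until its next firing plus the excitatory impulses it receives meanwhile, including an inducing one. This stays true when resets and impulses are truncated at $h$. The last truncated reset is at most $h$. Summing and using Wald's identity gives
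\[
\E(Y\wedge h)\,\E_xF_i(t)\le h+t+K\,\E(w_E\eta_2\wedge h)\max_j\E_xF_j(t).
\]
Now maximize over $i$.

(b) We first bound the means; for $w_E=0$ this is (a). For $w_E>0$, the densities being bounded, choose $s>0$ so that a reset or an excitatory impulse leaves its target in $[0,s]$ with conditional probability at most $1/(2K+2)$. A spontaneous firing acts in this way on at most $K+1$ targets. Each spontaneous firing of $i$ in $[0,s]$, except possibly its first, needs a separate occasion on which $X_i$ was left in $[0,s]$. So $S=\sum_iS_i(s)$ satisfies $\E_xS\le|W|+\frac12\E_xS$. The Markov property extends the bound to every $t$.

Next let $Z,Z'$ be sums of non-negative contributions from the successive firing events in $[0,t]$, with means at most $M$ from every state. Expanding the product and applying the Markov property at the earlier event gives
\begin{equation}\label{kac}
\E_xZZ'\le2M^2+\E_x\sum\Delta Z\,\Delta Z',
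\end{equation}
where the sum is over single events. This bounds the second moments.

(c) If $i$ fires in $[0,T]$, then $X_i(T)\le G_i(T)$. Otherwise $0\le X_i(T)\le x_i-T+I_i(T)$. In both cases
\[
X_i(T)^2\le(x_i-T+I_i(T))^2+G_i(T)^2 .
\]
By (b), we obtain (\ref{F}) with $V(x)=\sum_ix_i^2$. \done

\subsubsection{Proof of Theorem \ref{T1}.}

There is no inhibition in $X^{\Lambda_0}$, so Lemma \ref{count}(c) and Theorem A apply to it. By translation invariance, its frequencies $\pi^+$ and $\pi^{+,0}$ do not depend on the site. Also $\pi^+\ge1$, as the gaps between firings are at most the reset values. At every odd site $v_j^{\Lambda_0}=-1+2\nu w_I\pi^+$, and Lemma \ref{esc} gives the transience statement.

If $2\nu w_I<1-Kw_E$, then $\mu_h>2\nu w_I$ for large $h$. Hence $\E_xI_i(T)\le2\nu w_I(T+h)/\mu_h<T$ for large $T$, and Lemma \ref{count}(c) gives ergodicity. \done

\subsubsection{Proof of Theorem \ref{T2}.}

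Write $w=w_E$, let $X^{\Lambda_0}$ be stationary, and fix $i\in\Lambda_0$. Let $\omega$ be the mean overshoot per unit time, where the overshoot of an inducing impulse is the amount by which it exceeds $X_i$. Since the mean increment of $X_i$ is zero,
\[
0=-1+\pi^+-Kw\pi^{+,0}+\omega .
\]
Charge each induced firing of $i$ a {\it loss} equal to $Kw$ plus the overshoot, and charge spontaneous firings nothing. The loss per unit time is $\ell=Kw(\pi^+-\pi^{+,0})+\omega\ge0$, and the balance equation becomes
\begin{equation}\label{bal}
\frac1{\pi^+}=1-Kw+\frac{\ell}{\pi^+}.
\end{equation}
By (\ref{cr}), it remains to show that the loss per firing, $\ell/\pi^+$, is at most $\beta w^2$.

At a firing of $i$, condition on everything that has happened except the new reset value $Y$ of $X_i$. Until $i$ fires again, the other neurons evolve as $X^{\Lambda_0\setminus\{i\}}$. Run this restriction for ever. It addresses impulses $w\eta^{(1)},w\eta^{(2)},\dots$ to $i$, after delays $s_1\le s_2\le\dots$. The delays, the $\eta^{(n)}$ and $Y$ are independent of one another.

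The $n$th impulse can induce the next firing of $i$ only if
\[
u_n\le Y\le u_n+w\eta^{(n)},\qquad\text{where }u_n=s_n+w\sum_{l<n}\eta^{(l)}\ge s_n .
\]
Given the delays and impulses, this has probability at most $w\eta^{(n)}a_0e^{-\alpha s_n}$, and the loss is then at most $w(K+\eta^{(n)})$. So the mean loss at the next firing is at most
\begin{equation}\label{loss}
a_0w^2(K+\E\eta_2^2)\;\E\sum_ne^{-\alpha s_n}.
\end{equation}
Since $\mu_1\ge m-Kw\ge m/2$, Lemma \ref{count}(a) gives
\[
\E\sum_ne^{-\alpha s_n}=\int_0^\infty\alpha e^{-\alpha t}\,\E\#\{n:s_n\le t\}\,dt\le\frac{2K}m\Bigl(1+\frac1\alpha\Bigr).
\]
Thus (\ref{loss}) is at most $\beta w^2$. The total loss in $[0,t]$, with the first firing omitted, therefore has mean at most $\beta w^2\pi^+t$. Divided by $t$, it tends to $\ell$ almost surely. Fatou's lemma gives $\ell\le\beta w^2\pi^+$. \done

\section{Fully connected finite networks.}
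\subsection{The model.}

Now every neuron of $\Lambda$ inhibits every other, and there is no excitation. Fix $0<b<a<c$ and a simple graph $\Gamma$ on $\Lambda$. Suppose that
\[
\E Y_i=a,\qquad
\bar\theta_{ij}=\begin{cases}c,&\text{if $ij$ is an edge of $\Gamma$,}\\ b,&\text{otherwise.}\end{cases}
\]
The {\it block network} of \cite{ct} has $2p$ blocks of $k$ neurons each, with the blocks grouped in $p$ pairs. It is the case in which two neurons are adjacent exactly when they lie in opposite blocks of a pair.

\subsection{Description of patterns.}

\begin{theo}\label{T3}
A non-empty set $A$ is a trap if and only if $\Lambda\setminus A$ is a maximal independent set of $\Gamma$. In particular, the traps of the block network are exactly the $2^p$ unions of one block from each pair.
\end{theo}

The proof for the block network in \cite{ct} goes through the ways in which $A$ can meet the blocks, and takes its ergodicity and transience criteria from \cite{kmr}. The graph formulation is modelled on a theorem of Curto and Morrison about deterministic threshold-linear networks \cite[Theorem 1.3]{cm}; we do not use their proof. The next lemma is known (see \cite{kmr}, and \cite{p} for a fluid limit proof in a related model). We derive it from a quadratic form, the customary Lyapunov function for symmetric interactions.

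\begin{lem}\label{ind}
If $U\ne\emptyset$ is independent, then $X^U$ is ergodic, and $\pi_i^U=1/\lambda$ for all $i\in U$, where $\lambda=a+(|U|-1)b$.
\end{lem}

\pf Let $R$ be the $U\times U$ matrix with $a$ on the diagonal and $b$ elsewhere. It is positive definite, and $R{\bf1}=\lambda{\bf1}$. Put $V(x)=\langle x,R^{-1}x\rangle$.

Between firings, $V$ falls at speed $2|x|/\lambda$. When $i$ fires, $x_i=0$ and the state jumps by a vector $\xi$ with mean $Re_i$. The mean change of $V$ is then $2x_i+\E V(\xi)=\E V(\xi)$. The firings of $i$ are separated by at least its reset values, so $F_i(t)=O(1+t)$, both almost surely and in mean uniformly in $x$. Hence
\[
\E_xV(X(t))+\frac2\lambda\,\E_x\int_0^t|X(s)|\,ds\le V(x)+C(1+t).
\]
Since $|X(s)|\ge|x|-|U|s$, this gives (\ref{F}) with $T=1$.

It also gives $\E_x|X(t)|^2=O(t)$, so $X(t)/t\to0$ almost surely along $t=n^2$. By the strong law, $X(t)=RF(t)-t{\bf1}+o(t)$, where $F=(F_i,\,i\in U)$. Thus $F(t)/t\to R^{-1}{\bf1}={\bf1}/\lambda$ along the squares, and along all $t$ because $F$ is monotone. \done

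\noindent{\bf Proof of Theorem \ref{T3}.}
If $U\neq\emptyset$ is independent and $j\notin U$ has $r$ neighbours in $U$, Lemma \ref{ind} gives
\begin{equation}\label{sign}
v_j^U=\frac{r(c-b)-(a-b)}{a+(|U|-1)b}.
\end{equation}
This is positive exactly when $r\ge1$.

Put $W=\Lambda\setminus A$. We may assume $W\ne\emptyset$, since $v_j^\emptyset=-1$. If $W$ is independent, then $X^W$ is ergodic. By (\ref{sign}), $A$ is then a trap exactly when each of its vertices has a neighbour in $W$, that is, when $W$ is maximal.

If $W$ is not independent, take a maximal independent subset $U$ of $W$. By (\ref{sign}), $v_j^U>0$ on the non-empty set $W\setminus U$. By Lemma \ref{esc}, $X^W$ is not ergodic, so $A$ is not a trap. \done

\section{A lattice network with no threshold.}
\subsection{The result and the model.}

Theorem 1 of \cite{ct} asserts that, for every $w_E$, the lattice network is ergodic below some value of $w_I$ and transient above it. Its proof takes for granted that $\pi_i^W\le\pi^+$ in every ergodic restriction. But inhibition can raise a frequency, by breaking a synchrony in which excitatory impulses are wasted.

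\begin{theo}\label{T4}
Let $\nu=1$, $N=4$ and $D_E=\{4\}$. There are $w_E$ and laws satisfying Assumptions \ref{A1} and \ref{A2} for which the network is transient at $w_I=w_-:=0.4995$ and ergodic at $w_I=w_+:=0.4996$.
\end{theo}

The eight neurons form four excitatory pairs $\{i,i'\}$, $i'=i+4$. Let $d=6000$. We choose a small $\eps$, then $A\ge1$ (in Step 2), then a large $L$. Take $H\ge AL+1$ in $\frac15+\frac65{\bf Z}$. The {\it nominal} laws are $Y=1$ and
\[
w_E\eta_2=\begin{cases}H,&\text{prob. }\eps,\\ 1/5,&\text{otherwise,}\end{cases}
\qquad
\eta_1=\begin{cases}d,&\text{prob. }\eps,\\ L,&\text{prob. }(1-\eps d)/L,\\ 0,&\text{otherwise,}\end{cases}
\]
so that $w_E=\eps H+(1-\eps)/5$. To meet Assumption \ref{A2}, replace each nominal variable $\xi$ by $((1-s)\xi+s\E\xi)\gamma$, where $\gamma$ is an independent gamma variable with mean $1$ and variance $s$. Take $s$ so small that the errors have root mean square at most $1/L$. We speak of $H$-, $d$- and $L$-impulses according to nominal values, and treat simultaneous impulses as consecutive. Constants in $O(\cdot)$ below are absolute.

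By Lemma \ref{count}(a), in every restriction
\begin{equation}\label{two}
\E_xF_j(t)\le2(1+t).
\end{equation}
Fix $t$, and consider the event that in $[0,t]$ there is no $L$-impulse and the absolute errors sum to less than $\eps$. By (\ref{two}), its probability tends to one as $L\to\infty$, uniformly in $x$ and $H$. By (\ref{kac}), its complement contributes $o(1)$ to mean numbers of firings and impulses. All pathwise statements about phases, and those in Steps 1 and 3, refer to this event.

The {\it phase} $\psi$ of a pair is the distance from $X_i-X_{i'}$ to $\frac65{\bf Z}$. Note that $w_+d=2498\cdot\frac65$ and $w_-d=2497.5\cdot\frac65$. Up to a total error $\eps$, the phase therefore obeys three rules:
\begin{itemize}
\item a spontaneous firing that induces the partner sets $\psi$ to $0$;
\item any other spontaneous firing in the pair changes $X_i-X_{i'}$ by $\pm\frac65$ or $\pm(1+H)$, and so preserves $\psi$;
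\item a $d$-impulse preserves $\psi$ if $w_I=w_+$, and replaces it by $\frac35-\psi$ if $w_I=w_-$.
\end{itemize}

\subsection{Proof of Theorem \ref{T4}.}

{\bf Step 1. Ergodicity at $w_+$.}
Let $T=\eps^{-2}$. We claim that if $w_I=w_+$, or if the pair of $i$ receives no inhibition, then for all $x$
\begin{equation}\label{sync}
\E_xF_i(T)\le(1+O(\eps))T.
\end{equation}
It suffices to count the spontaneous firings in the pair. Those that send an $H$-impulse number $O(\eps T)$ on average. Those that find the partner in $(\frac1{10},\frac65-2\eps)$ number at most $1/\eps+o(1)$ on average. Indeed, the first of them to send an $H$-impulse induces the partner, after which $\psi\le\eps$ and there are no more. Every other spontaneous firing leaves both coordinates at least $1-3\eps$, so there are at most $1+T/(1-3\eps)$ of these.

This proves (\ref{sync}). Since $2w_+<1$, Lemma \ref{count}(c) gives ergodicity for small $\eps$.

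\medskip\noindent
{\bf Step 2. An ergodic restriction at $w_-$.}
From now on $w_I=w_-$ and $W=\Lambda\setminus\{3,7\}$. We prove (\ref{F}) for $X^W$ with constants independent of $L$. Below, $C$ depends only on $\eps$, and $C'$ only on $\eps$ and $A$.

Fix a pair in $W$, labelled so that $x_i\le x_{i'}$. Put $\sigma=x_i+x_{i'}$, and let $q$ be the probability that the pair fires in $[0,T]$. Until it fires, the other neurons evolve as if it were deleted. With the pair deleted, the mean inhibition addressed to either member in $[0,T]$ is at most $T-1$. For the pair $\{1,5\}$ this follows from (\ref{sync}). For an even pair it follows from (\ref{two}), since each member has only one neighbour in $W$.

Write $G_j=G_j(T)$. The Markov property at the first firing gives $\E_xG_j\le T-1+Cq$ for $j=i,i'$. By (\ref{kac}), $\E_xG_j^2\le CL$. Also $\E_xG_iG_{i'}\le C$, because simultaneous increments of $G_i$ and $G_{i'}$ come from independent variables. Since $X_j(T)\le x_j-T+G_j$,
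\begin{equation}\label{prod}
\E_xX_i(T)X_{i'}(T)\le x_ix_{i'}+(Cq-1)\sigma+C.
\end{equation}

Let $\phi(y)=Ay+y^2/L$. Then
\[
\phi(y+g)=\phi(y)+(A+2y/L)g+g^2/L,\qquad \phi((y-AL)^+)\le\phi(y)-Ay.
\]
We always have $X_j(T)\le x_j+G_j$. If $x_{i'}>T$, a first firing of the pair in $[0,T]$ must be a spontaneous firing of $i$. So with probability at least $\eps q/2$ an impulse of size at least $AL$ reaches $i'$, and then $X_{i'}(T)\le(x_{i'}-AL)^++G_{i'}$. Hence
\begin{equation}\label{phi}
\sum_{j=i,i'}\bigl(\E_x\phi(X_j(T))-\phi(x_j)\bigr)\le\Bigl(\frac CL-\frac{\eps qA}4\Bigr)\sigma+C'.
\end{equation}
This also holds when $x_{i'}\le T$, since $\sigma$ is then bounded.

Choose $A\ge4C/\eps$ and $L\ge2C$. Adding (\ref{prod}) and (\ref{phi}) over the three pairs gives (\ref{F}) with $\kappa=\frac12$ and $V=\sum_{\rm pairs}\bigl(x_ix_{i'}+\phi(x_i)+\phi(x_{i'})\bigr)$. Thus $X^W$ is ergodic, and in equilibrium $\E|X^W|\le M$, where $M$ depends only on $\eps$.

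\medskip\noindent
{\bf Step 3. Transience at $w_-$.}
Run $X^W$ in equilibrium for time $t=M/\eps+\eps^{-2}$. Let $D_j$ be the number of non-inducing excitatory impulses received by $j$. Let $Z_j$ be $X_j(0)+1$ plus $d$ times the number of $d$-impulses received by $j$. Then $\E Z_j=O(\eps t)$. Since $X_j(t)\ge0$,
\begin{equation}\label{low}
F_j(t)\ge t+D_j/5-Z_j .
\end{equation}
In particular $\pi_j^W\ge1-O(\eps)$ for all $j\in W$.

Fix an even pair $\{i,i'\}$. Call a $d$-impulse to it a {\it start} if it leaves $\psi\ge\frac14$. By the three rules, at least one of any two successive $d$-impulses is a start. So the mean number of starts is at least $(1-O(\eps))\eps t$.

Put $u=1/(16\eps)$. Call the interval of length $u$ after a start {\it quiet} if the pair receives no $d$- or $H$-impulse during it. By (\ref{two}), the conditional mean number of such impulses is at most $\eps(8(1+u)+1)=\frac12+9\eps$. Quiet intervals are disjoint, and the number $n$ of them inside $[0,t]$ satisfies $\E n\ge(\frac12-O(\eps))\eps t$.

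Throughout a quiet interval $\psi\ge\frac14-\eps>\frac15+\eps$, so no firing of the pair is induced. Each firing of $i'$ there contributes to $D_i$. Apart from a set of measure at most $Z_{i'}$, every time in $[0,t]$ comes at most one unit after a firing of $i'$. Hence $D_i\ge n(u-1)-Z_{i'}$, and $\E D_i\ge(\frac1{32}-O(\eps))t$.

Now (\ref{low}) gives $\pi_i^W\ge1+\frac1{160}-O(\eps)$ at every even site. For $j=3,7$ and small $\eps$,
\[
v_j^W\ge-1+0.999\Bigl(1+\frac1{160}\Bigr)-O(\eps)>0 .
\]
By Lemma \ref{esc}, the full network is transient. \done

\begin{thebibliography}{9}
\bibitem{bt} F. Baccelli and T. Taillefumier (2019). Replica-mean-field limits for intensity-based neural networks. arXiv:1902.03504.

\bibitem{c} M. Cottrell (1992). Mathematical analysis of a neural network with inhibitory coupling. {\it Stochastic Process. Appl.} {\bf 40}, 103--126.

\bibitem{ct} M. Cottrell and T.S. Turova (2000). Use of an hourglass model in neuronal coding. {\it J. Appl. Probab.} {\bf 37}, 168--186. Theorem numbers refer to arXiv:math/0703010.

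\bibitem{cm} C. Curto and K. Morrison (2016). Pattern completion in symmetric threshold-linear networks. {\it Neural Computation} {\bf 28}; arXiv:1512.00897.

\bibitem{frst} C. Fricker, P. Robert, E. Saada and D. Tibi (1994). Analysis of some networks with interaction. {\it Ann. Appl. Probab.} {\bf 4}, 1112--1128.

\bibitem{kmr} F.I. Karpelevich, V.A. Malyshev and A.N. Rybko (1995). Stochastic evolution of neural networks. {\it Markov Process. Related Fields} {\bf 1}, 141--161.

\bibitem{ls} G. Last and H. Stamer (1999). Recurrence and transience properties of some neural networks: an approach via fluid limit models. {\it Queueing Systems} {\bf 32}, 99--130.

\bibitem{mt} S.P. Meyn and R.L. Tweedie (1993). {\it Markov Chains and Stochastic Stability.} Springer, London.

\bibitem{p} T. Prasolov (2018). Stochastic stability of a system of perfect integrate-and-fire inhibitory neurons. arXiv:1809.08878.
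\end{thebibliography}
\end{document}
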